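\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\boldsymbol X}
\newcommand{\Y}{\boldsymbol Y}
\newcommand{\bfe}{\boldsymbol e}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\ve}{\varepsilon}

\title{Exact Simulation of Extremes of Order Statistics\\ of Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_{r:n}$ be the $r$th largest of $n$ independent copies of a fractional Brownian motion, or of a non-differentiable stationary Gaussian field with a regular spectral density. We prove that the supremum of $X_{r:n}$ over a cube can be sampled exactly, by an algorithm whose running time has a stretched exponential tail. The supremum of a simulated path can also be found to a guaranteed accuracy $\ve$ in time polynomial in $\ln(1/\ve)$. The method gives an unbiased estimator of the conjunction probability whose relative error and expected cost are bounded in the threshold. It also gives unbiased estimators of the generalized Albin constants, including the Pickands constants, for every $\alpha\in(0,2)$, with all moments of the output and of the cost finite. This solves the simulation problem posed by D\c{e}bicki, Hashorva, Ji and Ling. Finally, we show that the constant for the conjunction of two locally Brownian processes equals $16/(3\sqrt3)$.
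\end{abstract}

\section{Introduction and Main Result}\label{sec1}

Let $X_1,\ldots,X_n$ be independent copies of a centered Gaussian process $X$ with continuous paths, and write $X_{r:n}(t)$ for the $r$th largest of $X_1(t),\ldots,X_n(t)$. The conjunction probability
\[
p_{r,T}(u)=\PP\Big(\sup_{t\in[0,T]}X_{r:n}(t)>u\Big)
\]
is the chance that at least $r$ of the $n$ signals exceed $u$ at the same time. It arises as a $p$-value in the analysis of brain images \cite{WF}. Suppose that $X$ is stationary with unit variance, and that its correlation function satisfies $\rho(t)<1$ for $t\ne0$ and $\rho(t)=1-|t|^\alpha+o(|t|^\alpha)$ as $t\to0$. By Theorem 1 of D\c{e}bicki, Hashorva, Ji and Ling \cite{DHJL}, or Theorem 2.2 of \cite{DHJT14},
\begin{equation}\label{asym}
p_{r,T}(u)=T\A_{r,\alpha}\binom nr u^{2/\alpha}\Psi(u)^r(1+o(1)),\qquad u\to\infty.
\end{equation}
Here $\Psi$ is the standard normal tail function, and the \emph{generalized Albin constant} is
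\[
\A_{r,\alpha}=\lim_{a\downarrow0}\frac1a\,\PP\Big(\sup_{k\ge1}\min_{i\le r}\big(\sqrt2B_i(ak)-(ak)^\alpha+E_i\big)\le0\Big)\in(0,\infty).
\]
The $B_i$ are standard fractional Brownian motions (fBm) with Hurst index $\alpha/2$, the $E_i$ are unit exponential variables, and all are independent. The constant $\A_{1,\alpha}$ is the Pickands constant.

The calculation and the simulation of these constants for more than one process are stated as open problems in \cite[Section 2]{DHJL}. Bounds were obtained in \cite{DHJT15}, and Pham \cite{Pham} settled the smooth case, where $\A_{r,2}=r/\sqrt\pi$. For $r=1$ the standard method is that of Dieker and Yakir \cite{DY}. It replaces a supremum by a maximum over a grid of mesh $\delta$. The resulting bias is at most of order $\delta^{\alpha/2}$ up to logarithmic factors, and has exactly that order for $\alpha=1$ \cite{BJ}. With this bound, accuracy $\ve$ takes about $\ve^{-2-2/\alpha}$ operations. Bias can be removed by randomizing the mesh \cite{RG}, but the usual criterion for finite variance and finite mean cost then requires $\alpha>1$.

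The underlying difficulty is to simulate the supremum of a rough process that is not Markov. Exact samplers for extrema are available for Brownian motion and for stable L\'evy processes \cite{GMU}. To our knowledge, none was known for fBm with Hurst index in $(0,1)\setminus\{1/2\}$. Chen, Dong and Ni \cite{CDN} approximate a whole fBm path to a guaranteed accuracy $\ve$, at a cost that grows like a power of $1/\ve$. Adaptive refinement near the maximum is much faster. This is proved for Brownian motion in \cite{CHH,GVM}, and Walter and Wiese \cite{WW} use the same idea for passage times of fBm, allowing a small probability of error. We show that both the discretization error and the probability of error can be removed, for every Hurst index and in every dimension.

To state the result, fix $d\ge1$ and $\alpha\in(0,2)$, and put $H=\alpha/2$. Let $X$ be a centered continuous Gaussian field on $\R^d$ that satisfies one of the following conditions.

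\medskip\noindent
\textbf{Condition F}: (Fractional Brownian field) $X(0)=0$ and $\E(X(t)-X(s))^2=|t-s|^\alpha$. The increments then have spectral density $f(\lambda)=\mathrm{const}\cdot|\lambda|^{-d-\alpha}$.

\medskip\noindent
\textbf{Condition S}: (Stationary field) $X$ has unit variance and correlation function $\rho(t)=\int e^{i\lambda\cdot t}f(\lambda)\,d\lambda$. There are $C_0,s_0\ge1$ such that, for all $\lambda\in\R^d$ and all multi-indices $\beta$,
\[
f(\lambda)\ge C_0^{-1}(1+|\lambda|)^{-d-\alpha},\qquad
\big|\partial^\beta\sqrt{f(\lambda)}\big|\le C_0^{|\beta|+1}(|\beta|!)^{s_0}(1+|\lambda|)^{-(d+\alpha)/2-|\beta|}.
\]

\medskip
By Cauchy's estimates, Condition S holds for the Mat\'ern densities $f(\lambda)=\mathrm{const}\cdot(b^2+|\lambda|^2)^{-(d+\alpha)/2}$, $b>0$. In particular it holds for the Ornstein--Uhlenbeck process. It implies that $1-\rho(t)$ is comparable to $|t|^\alpha$ on bounded sets.

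Write $\X=(X_1,\ldots,X_n)$. Let $\Phi:\R^n\to\R$ be Lipschitz and positively homogeneous of degree one, and suppose that for some vector $\bfe$
\begin{equation}\label{equiv}
\Phi(\boldsymbol x+y\bfe)=\Phi(\boldsymbol x)+y,\qquad \boldsymbol x\in\R^n,\ y\in\R.
\end{equation}
The main example is $\Phi(\X)=X_{r:n}$, with $\bfe=(1,\ldots,1)$. The order statistics of the skew-Gaussian processes of \cite{DHJL} with skewness parameter less than $1$ also have this form.

We use the real-number model customary for exact sampling \cite{Dev}. One unit of \emph{cost} is charged for drawing a uniform variable, for an arithmetic operation, comparison or integer part, and for evaluating an elementary function, $\Psi$, $\Psi^{-1}$ or a function given in the problem, such as $f$, $\rho$ or $\Phi$. A random variable $V\ge0$ is \emph{light} if $\E\exp(V^c)<\infty$ for some $c>0$. A family is \emph{uniformly light} if these expectations are bounded for a common $c$. Light variables have all moments. Their finite sums, products and powers are light, whatever the dependence between them.

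\begin{theorem}\label{T1}
Let $X$ satisfy Condition F or S, let $m:\R^d\to\R$ be Lipschitz, let $Q=[0,T]^d$, and put
\[
M=\sup_{t\in Q}\big(\Phi(\X(t))+m(t)\big).
\]
\begin{itemize}
\item[(i)] There is an algorithm with light cost whose output has exactly the distribution of $M$.
\item[(ii)] There is an algorithm which, for one and the same realization of $\X$ and any requested $\ve\in(0,1/2)$, returns a number $M_\ve$ with $|M_\ve-M|\le\ve$ almost surely. Its cost is at most $\Theta\,(\ln(1/\ve))^\gamma$, where the constant $\gamma$ and the light variable $\Theta$ do not depend on $\ve$.
\end{itemize}
Under Condition F with $d=1$, both claims also hold for $Q=[0,\infty)$ and $m(t)=-ct$, $c>0$.
\end{theorem}

For $n=1$ this gives exact samples of the maximum of fBm and of the stationary workload $\sup_{t\ge0}(X(t)-ct)$ of the fractional Brownian queue. It also gives exact samples of the first passage time of fBm over the level $1$, which has the law of $(\sup_{[0,1]}X)^{-1/H}$.

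Section \ref{sec2} applies the method to high thresholds and to the constants $\A_{r,\alpha}$, and gives the value of $\A_{2,1}$. The proofs are in Section \ref{sec3}. The Appendix bounds the number of nearly maximal coordinates of a Gaussian vector.

\section{High Thresholds and Generalized Albin Constants}\label{sec2}

When $u$ is large, conjunctions are too rare for direct sampling. Our next result estimates $p_{r,T}(u)$ without bias and with an efficiency that does not deteriorate as $u$ grows. In dimension $d$ the supremum defining $p_{r,T}(u)$ is taken over $[0,T]^d$. For $u\ge1$ put
\begin{equation}\label{grid}
\kappa=\lfloor\log_2u^{2/\alpha}\rfloor,\quad q=2^{-\kappa},\quad \G=q\Z^d\cap[0,T]^d,\quad b(u)=\binom nr|\G|\,(2\Psi(u))^r .
\end{equation}

\begin{theorem}\label{T2}
Let $X$ satisfy Condition S. There is an algorithm which, given $u\ge1$, returns an integer $N_u\ge0$ such that
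\[
p_{r,T}(u)=b(u)\,\E N_u,\qquad \inf_{u\ge1}\E N_u>0,\qquad \sup_{u\ge1}\E N_u^k<\infty\quad\text{for all }k\ge1 .
\]
Its cost is uniformly light over $u\ge1$.
\end{theorem}

\noindent\textbf{Remarks}. a) Averaging independent runs gives relative root mean square error $\ve$ at expected cost $O(\ve^{-2})$, uniformly in $u$.

\noindent b) For $r=n=1$, Adler, Blanchet and Liu \cite{ABL} obtained a cost polynomial in $u$, and Li and Liu \cite{LL} a cost bounded in $u$. They allow more general fields, but their estimators have a discretization bias. Our change of measure is a variant of theirs.

\medskip
Letting $u\to\infty$ solves the simulation problem of \cite{DHJL}. Write $x^-=\max(-x,0)$.

\begin{theorem}\label{T3}
Let $\alpha\in(0,2)$ and $r\ge1$. Put $w_i(t)=\xi_i+\sqrt2B_i(t)-|t|^\alpha$ for $t\in\R$, where the $B_i$ are two-sided standard fBm's with Hurst index $\alpha/2$, the $\xi_i$ have density $e^{-|x|}/2$, and all are independent. Then
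\begin{equation}\label{rep}
\A_{r,\alpha}=2^r\,\E\,\frac{\mathbb I\{\sup_{t\in\R}\min_{i\le r}w_i(t)>0\}}{\sum_{j\in\Z}\exp\big(-2\sum_{i\le r}w_i(j)^-\big)} .
\end{equation}
Moreover, there is an algorithm with light cost that returns an integer $N\ge0$ with all moments finite and $\A_{r,\alpha}=2^r\,\E N$.
\end{theorem}

Formula \eqref{rep} is an analogue, for conjunctions, of the ratio formula in \cite{DY}. For two Brownian motions it can be evaluated.

\begin{theorem}\label{T4}
We have $\displaystyle \A_{2,1}=\frac{16}{3\sqrt3}=3.0792\ldots$
\end{theorem}

\noindent\textbf{Remarks}. a) By Theorem \ref{T3}, every $\A_{r,\alpha}$, and in particular every Pickands constant, can be estimated with root mean square error $\ve$ at expected cost $O(\ve^{-2})$.

\noindent b) Theorem \ref{T4} answers the question of calculation in one case only. We have no closed form for the other pairs with $r\ge2$ and $\alpha<2$.

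\noindent c) The constants in our bounds depend on $\alpha$, $d$, $r$ and $n$, and may be large. We have not optimized them, and we make no claim about running times in practice.

\section{Proofs}\label{sec3}

Below, $C$, $c$ and $\gamma$ denote positive constants that may change from line to line. They depend on the fixed data of the problem, but not on $u$, $\kappa$, $\ve$ or the parameter $D$ introduced below. Each algorithm uses finitely many of them, and these can be traced from the estimates. The standard normal density is $\varphi$.

\subsection{Proof of Theorem \ref{T1}}

Fix an integer $\kappa\ge0$ and put
\[
\Y(t)=2^{\kappa H}\big(\X(2^{-\kappa}t)-\X(0)\big).
\]
Theorem \ref{T1} needs only $\kappa=0$. Other values will be used for high thresholds.

The first lemma gives access to single values of a path without generating the rest of it. We use a multiscale series similar to that of \cite{MST}. As in \cite{BC}, its exceptionally large coefficients are generated in advance.

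\begin{lemma}\label{Lpath}
One can realize $\X$ so that, after a preparation of uniformly light cost, a number $\Lambda\ge1$ with $\PP(\Lambda>y)\le Ce^{-y^2/2}$ is known and the following holds. For all $D\ge2$, $\eta>0$ and $s,t\in[-D,D]^d$ with $|t-s|\le\eta$,
\begin{equation}\label{mod}
|\Y(t)-\Y(s)|\le C\Lambda\eta^H(\ln D+|\ln\eta|).
\end{equation}
For such $t$ and any $\ve\in(0,1/2)$, the value $\Y(t)$ can be computed to within $\ve$ at cost at most $C(\Lambda+D+\ln(1/\ve))^\gamma$. Under Condition S the same is true of $\X(0)$, and $\sup_{[-T,T]^d}|\X|\le C\Lambda$.
\end{lemma}

\noindent\textbf{Proof}. Let $\chi_0(x)=e^{-1/x}/(e^{-1/x}+e^{-1/(1-x)})$ on $[0,1]$. Put $\chi(\lambda)=\cos\big(\frac\pi2\chi_0(|\log_2|\lambda||)\big)$ for $1/2\le|\lambda|\le2$, and $\chi=0$ elsewhere. Then $\sum_{k\in\Z}\chi(2^{-k}\lambda)^2=1$ for $\lambda\neq0$, and $|\partial^\beta\chi|\le C^{|\beta|+1}(|\beta|!)^2$. Define
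\[
\psi_k(x)=(2\pi)^{-d/2}\int e^{i\lambda\cdot x}\,\chi(\lambda)\,2^{k(d+\alpha)/2}\sqrt{f(2^k\lambda)}\,d\lambda,\qquad k\in\Z .
\]
These functions are real. Integrating by parts and optimizing the number of integrations gives
\begin{equation}\label{decay}
|\psi_k(x)|+|\nabla\psi_k(x)|\le C\exp(-|x|^c)
\end{equation}
uniformly in $k$. Under Condition S the bound has the extra factor $2^{k(d+\alpha)/2}$ for $k<0$. By Poisson summation, the Riemann sum for $\psi_k(x)$ on the lattice $(2\pi/P)\Z^d$ equals $\sum_{j\in\Z^d}\psi_k(x+Pj)$. It has $O(P^d)$ terms. Hence, by \eqref{decay}, $\psi_k(x)$ can be computed to within $\ve$ at cost $C(\ln(1/\ve))^\gamma$.

Since $\chi$ is supported in $[-\pi,\pi]^d$, Parseval's identity for Fourier series gives
\[
2^{-k\alpha}\sum_{j\in\Z^d}\psi_k(2^kt-j)\psi_k(2^ks-j)=\int e^{i\lambda\cdot(t-s)}\chi(2^{-k}\lambda)^2f(\lambda)\,d\lambda .
\]
Under Condition S we may therefore take
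\begin{equation}\label{series}
X_i(t)=\sum_{k\in\Z}2^{-kH}\sum_{j\in\Z^d}g_{i,k,j}\,\psi_k(2^kt-j),
\end{equation}
with independent standard normal $g_{i,k,j}$. Under Condition F we replace $\psi_k(2^kt-j)$ by $\psi_k(2^kt-j)-\psi_k(-j)$.

For $\iota=(i,k,j)$ let $b_\iota=1+\min(|k|,|k-\kappa|)+\ln(1+|j|)$, and call $\iota$ \emph{exceptional} if $|g_\iota|>b_\iota$. The set of exceptional indices has the law of the support of a Poisson process with masses $-\ln(1-2\Psi(b_\iota))$. These masses are at most $C\pi_\iota$ for the following probability law $\pi$: the index $i$ is uniform, $k$ is a two-sided geometric variable centered at $0$ or $\kappa$ with equal chances, and the coordinates of $j$ are integer parts of Cauchy variables. So the exceptional set can be generated by thinning a Poisson($C$) number of draws from $\pi$.

We generate this set, draw its coefficients from their conditional laws, and put $\Lambda=\max(1,\sup_\iota|g_\iota|/b_\iota)$. This number is determined by the exceptional coefficients. Its tail bound follows from $\sum_\iota e^{-b_\iota^2/2}\le C$. Every other coefficient is drawn, when first needed, from the normal law conditioned on $[-b_\iota,b_\iota]$, and is then stored. Searching the stored list at most squares the total cost of any algorithm below, so we ignore it.

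Put $Z_k(x)=\sum_jg_{i,k+\kappa,j}\psi_{k+\kappa}(x-j)$, so that $Y_i(t)=\sum_k2^{-kH}(Z_k(2^kt)-Z_k(0))$. By \eqref{decay},
\[
|Z_k(x)|+|\nabla Z_k(x)|\le C\Lambda\big(1+|k|+\ln(1+|x|)\big).
\]
Thus the $k$th term of $Y_i(t)-Y_i(s)$ is at most $C\Lambda2^{-kH}(|k|+\ln D)\min(1,2^k\eta)$ in absolute value. Summing over $k$ gives \eqref{mod}.

The same bounds show that accuracy $\ve$ is reached by keeping the terms with $|k|\le K=C\ln(\Lambda D/\ve)$ and, in $Z_k(x)$, those with $|x-j|\le K^C$. The claims on $\X$ follow in the same way from \eqref{series}, the bound $b_\iota\le1+|k|+\ln(1+|j|)$ and the extra factor in \eqref{decay}. \qed

\medskip
For the next two lemmas, let $Q$ be any closed box containing $0$, possibly unbounded, and put $Q_D=Q\cap[-D,D]^d$. Let $m_1,m_2,m_3$ be deterministic functions with
\begin{equation}\label{drift}
|m_p(0)|\le C,\qquad |m_p(t)-m_p(s)|\le CD|t-s|^H\quad\text{for }s,t\in[-D,D]^d,\ D\ge2.
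\end{equation}
Assume that they can be evaluated to within $\ve$ at cost $C(\ln(1/\ve))^\gamma$. For $a=(\boldsymbol a_1,\boldsymbol a_2,\boldsymbol a_3)\in\R^{3n}$ put
\[
F_a(t)=\Phi\Big(\Y(t)+\sum_{p\le3}m_p(t)\boldsymbol a_p\Big),\qquad M_{a,D}=\sup_{Q_D}F_a .
\]
A \emph{cube of level $l$} is a set $2^{-l}(j+[0,1]^d)$ with $j\in\Z^d$. The key estimate says that few cubes contain a nearly maximal point. It holds for all $a$ at once, so $a$ may later depend on the path.

\begin{lemma}\label{Lnear}
There is a random variable $\Theta$ with $\PP(\Theta>y)\le Ce^{-cy}$ and the following property. For all integers $D\ge2$, $l\ge0$ and all $a\in[-D^4,D^4]^{3n}$, at most $\Theta+C(D+l)$ cubes of level $l$ meet
\[
\{t\in Q_D:F_a(t)\ge M_{a,D}-\delta\},\qquad\text{where } \delta=\frac{c\,2^{-lH}}{D+l}.
\]
The constants do not depend on $Q$ or $\kappa$.
\end{lemma}

\noindent\textbf{Proof}. First fix $D$, $l$ and $a$. Take a smooth function $\zeta$ with compact support in $(-1/2,3/2)^d$ and $\zeta=1$ on $[0,1]^d$. Put $\zeta_j(t)=\zeta(2^lt-j)$. Consider the indices $j$ of the cubes of level $l$ that meet $Q_D$. Discard those in $\{-1,0\}^d$ and split the rest into their $2^d$ classes modulo $2$. Within a class $J$, the functions $\zeta_j$ have disjoint supports and vanish at $0$.

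Let $Z=\sum_{j\in J}z_j\zeta_j$ with $\sum z_j^2=1$. The function $Z(2^{-l}\cdot)$ has bounded $L^2$ Sobolev norm of order $d+1$, because the supports are disjoint. Rescaling gives
\[
\int|\widehat Z(\lambda)|^2(1+|\lambda|)^{d+\alpha}d\lambda\le C2^{l\alpha}.
\]
The increments of $Y_i$ have spectral density $2^{\kappa(d+\alpha)}f(2^\kappa\lambda)\ge c(1+|\lambda|)^{-d-\alpha}$. Also $Z(t)=(2\pi)^{-d}\int(e^{i\lambda\cdot t}-1)\widehat Z(\lambda)\,d\lambda$. By the Cauchy--Schwarz inequality, every finitely supported signed measure $\nu$ therefore satisfies $(\int Z\,d\nu)^2\le C2^{l\alpha}\operatorname{Var}\int Y_i\,d\nu$. Maximizing over $(z_j)$ yields
\[
\sum_{j\in J}\Big(\int\zeta_j\,d\nu\Big)^2\le C2^{l\alpha}\operatorname{Var}\int Y_i\,d\nu .
\]
Hence $\Y$ has the law of $\Y'+c2^{-lH}\sum_{j\in J}\boldsymbol g_j\zeta_j$, where $\Y'$ is a continuous Gaussian field and the $\boldsymbol g_j$ are standard normal vectors, all independent.

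Condition on $\Y'$ and on the components of the $\boldsymbol g_j$ orthogonal to $\bfe$. By \eqref{equiv}, the maxima of $F_a$ over the parts of $Q_D$ in the cubes of $J$ are then independent normal variables with a common standard deviation $c2^{-lH}$. We have $\ln|J|\le C(D+l)$. Apply Lemma \ref{Lapp} of the Appendix to each class, and take the constant in $\delta$ small enough. It follows that, for $y\ge1$, with probability at least $1-Ce^{-y}$, at most $Cy$ cubes meet $\{t\in Q_D:F_a(t)\ge M_{a,D}-2\delta\}$.

On $Q_D$ we have $|F_a-F_{a'}|\le CD^2|a-a'|$. So there is a deterministic set of at most $e^{C(D+l)}$ parameters $a'$ such that each $F_a$ in the statement is within $\delta/2$ of some $F_{a'}$. For this $a'$, the inequality $F_a(t)\ge M_{a,D}-\delta$ implies $F_{a'}(t)\ge M_{a',D}-2\delta$. Replace $y$ by $y+C(D+l)$ and take a union bound over $a'$, $D$ and $l$. \qed

\begin{lemma}\label{Lmax}
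For every integer $D\ge\max(2,\Lambda)$, every $a\in[-D^4,D^4]^{3n}$ and every $\ve\in(0,1/2)$, the number $M_{a,D}$ can be computed to within $\ve$ at cost at most $C(\Theta+D+\ln(1/\ve))^\gamma$.
\end{lemma}

\noindent\textbf{Proof}. By \eqref{mod} and \eqref{drift}, the oscillation of $F_a$ on the part of $Q_D$ in a cube of level $k$ is at most $\ve_k=CD^5(k+1)2^{-kH}$. Start with the list of all cubes of level $0$ that meet $Q_D$. At stage $k$, do the following.
\begin{enumerate}
\item Choose a point of $Q_D$ in each listed cube, and compute $F_a$ there to within $\ve_k$.
\item Let $v_k$ be the largest computed value. Keep the cubes whose computed value is at least $v_k-3\ve_k$.
\item Form the next list from the subcubes of level $k+1$ of the kept cubes, omitting those that miss $Q_D$.
\end{enumerate}
Always $v_k\le M_{a,D}+\ve_k$. A listed cube containing a maximizer has computed value at least $M_{a,D}-2\ve_k$, so it is kept. By induction such a cube is listed at every stage, and $|v_k-M_{a,D}|\le2\ve_k$. We stop when $2\ve_k\le\ve$, which takes at most $C\ln(D/\ve)$ stages.

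Every cube kept at stage $k$ contains a point of $Q_D$ where $F_a\ge M_{a,D}-6\ve_k$. With $c$ as in Lemma \ref{Lnear}, let $k'\ge0$ be the least integer with $c2^{(k'-k)H}/(D+k)\ge6\ve_k$. Then $2^{k'}\le C(D+k)^{7/H}$. If $k'\le k$, Lemma \ref{Lnear} with $l=k-k'$ shows that at most $2^{k'd}(\Theta+C(D+k))$ cubes are kept. If $k'>k$, at most $(CD2^{k'})^d$ cubes of level $k$ meet $Q_D$ at all. The cost bound now follows from Lemma \ref{Lpath}. \qed

\medskip
Approximations alone do not give an exact sample. The next lemma uses convexity to pass from one to the other. Its second step is a rejection method with converging bounds, as in \cite[Chapter IV]{Dev}. We write $\Gamma'$ for the right derivative.

\begin{lemma}\label{Lexact}
Let $\Gamma:\R\to\R$ be a random nondecreasing convex function with $\E\sup\Gamma'<\infty$, whose values can be computed to any accuracy. Let $V$ be uniform on $[0,1]$ and independent of $\Gamma$ and of the data used to compute it. Suppose that $\PP(\Gamma'(V)\le y)\le Cy^c$ for all $y>0$. Then a variable with the law of $\Gamma(V)$ can be generated with at most $K$ operations and at most $K$ evaluations of $\Gamma$ on $[-1,2]$, each to an accuracy no finer than $e^{-K}$, where $K$ is light.
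\end{lemma}

\noindent\textbf{Proof}. \emph{Step 1: localization.} Draw $V$. For $k=1,2,\ldots$ let $[v,v+\eta)$ be the dyadic interval of length $\eta=2^{-k}$ containing $V$. Compute a lower bound $s_-$ for the slope of the chord of $\Gamma$ over $[v-2\eta,v-\eta]$, and an upper bound $s_+$ for the slope over $[v+2\eta,v+3\eta]$, each with error at most $\eta$. Stop as soon as $s_-\ge\eta$ and $s_+\le2s_-$.

By convexity, the test succeeds if $\Gamma'(V)\ge5\sqrt\eta$ and $\Gamma'(V+3\eta)-\Gamma'(V-3\eta)\le\sqrt\eta$. The latter difference has mean at most $6\eta\,\E\sup\Gamma'$. Hence the probability of going beyond stage $k$ is at most $C2^{-ck}$.

The tests depend on $V$ only through the dyadic intervals. Given $\Gamma$, the data and the final interval, $V$ is therefore uniform on that interval. Compute $y_0$ with $|y_0-\Gamma(v)|\le s_-\eta$, and put
\[
\widetilde\Gamma(z)=\frac{\Gamma(v+\eta z)-y_0}{s_-\eta}.
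\]
On $[-1,2]$ this function is convex with slopes in $[1,2]$. Let $L$ be its inverse, which is concave. It suffices to sample $x$ from the density
\[
p(x)=L'(x)\,\mathbb I\{\widetilde\Gamma(0)<x<\widetilde\Gamma(1)\}
\]
and to return $y_0+s_-\eta x$.

\emph{Step 2: rejection.} The density $p$ is at most $1$ and vanishes outside $[-1,3]$. Draw $(x,U)$ uniformly from $[-1,3]\times[0,1]$ until $U<p(x)$. Each trial succeeds with probability $1/4$.

To decide a trial, take $\tau=2^{-l}$ for $l=1,2,\ldots$ in turn. Compute $\widetilde\Gamma(0)$ and $\widetilde\Gamma(1)$ to within $\tau$. If $x$ is certainly outside the interval between them, reject. If it is certainly inside, compute $L(x)$ and $L(x\pm\tau)$ to within $\tau^2$. Since the slopes of $\widetilde\Gamma$ lie in $[1,2]$, bisection does this with $O(l)$ evaluations to within $\tau^2/2$. We obtain, up to errors $2\tau$, both sides of
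\[
\frac{L(x+\tau)-L(x)}\tau\le p(x)\le\frac{L(x)-L(x-\tau)}\tau .
\]
The gap between the two sides is at most $L'(x-\tau)-L'(x+\tau)$. As $L'$ is monotone and bounded by $1$, the integral of this gap over the support of $p$ is at most $2\tau$. So a trial is still undecided after round $l$ with probability at most $C2^{-l}$.

Thus the final $k$, the number of trials and the largest $l$ used all have exponential tails. Since $s_-\eta\ge4^{-k}$, the claim follows. \qed

\medskip
To verify the slope condition for fBm we must keep the maximizer away from the origin, where the variance vanishes.

\begin{lemma}\label{Larg}
In the setting of Theorem \ref{T1} under Condition F, the probability that $M$ is attained at some $t$ with $|t|\le\eta$ is at most $C\eta^c$.
\end{lemma}

\noindent\textbf{Proof}. We may assume that $\eta$ is small and $m(0)=0$. By self-similarity and Markov's inequality, $\Phi(\X)+m\le\eta^{H/2}$ on $\{|t|\le\eta\}$, except with probability $C\eta^{H/2}$.

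For a large constant $b$, consider the points $t_l=(b^{-l},0,\ldots,0)$ with $l\ge l_0$ and $b^{-l}\ge\sqrt\eta$. Here $l_0$ is fixed so that $t_l\in Q$ and $|m(t_l)|\le|t_l|^H$. There are $N\ge c\ln(1/\eta)$ such points. If $M\le\eta^{H/2}$, then $\Phi(\X(t_l)/|t_l|^H)\le2$ at each of them.

The correlation of $X(t_l)$ and $X(t_{l'})$ is at most $Cb^{-|l-l'|\min(H,1-H)}$ in absolute value. Given $\delta>0$, we can thus choose $b$ so that the correlation matrix has its eigenvalues in $[1-\delta,1+\delta]$. Comparing the joint density with that of independent $N(0,1+\delta)$ variables gives
\[
\PP(M\le\eta^{H/2})\le\Big[\Big(\frac{1+\delta}{1-\delta}\Big)^{n/2}\PP(\Phi(\boldsymbol g)\le2)\Big]^N,
\]
where $\boldsymbol g$ is a standard normal vector. By \eqref{equiv}, $\PP(\Phi(\boldsymbol g)\le2)<1$, so the bracket is less than $1$ for small $\delta$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T1}}. We single out one function $h$ of the series \eqref{series}. Under Condition S, let $h(t)=2^{-kH}\psi_k(2^kt)$, with $k$ fixed so that $2^{k+1}T\sqrt d\le1$. Then $h\ge c$ on $Q$. Under Condition F, let $h(t)=\psi_0(0)-\psi_0(t)$. Then $h(t)\ge c\min(|t|^2,1)$. Both bounds hold because $\psi_k$ is the cosine transform of a nonnegative function that is positive exactly on $\{1/2<|\lambda|<2\}$. In both cases $h$ is bounded and Lipschitz. Put
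\[
M(y)=\sup_{t\in Q}\big(\Phi(\X(t))+m(t)+yh(t)\big).
\]
By \eqref{equiv}, the function being maximized is $F_a$ with $\kappa=0$, $(m_1,m_2,m_3)=(1,m,h)$ and $a=(\X(0),\bfe,y\bfe)$.

Take $D=\lceil(C(\Lambda+|y|))^C\rceil$. Then $M(y)=M_{a,D}$. This is clear for bounded $Q$. For $Q=[0,\infty)$, \eqref{mod} shows that $F_a(t)<0=F_a(0)$ when $t>D$. The vector $\X(0)$ is zero or can be approximated by Lemma \ref{Lpath}. Hence Lemma \ref{Lmax} computes $M(y)$ to within $\ve$ at cost at most
\begin{equation}\label{cost}
C\big(\Theta+\Lambda+|y|+\ln(1/\ve)\big)^\gamma ,
\end{equation}
for all $y$ and $\ve$ simultaneously. Taking $y=0$ and adding the cost of the preparation proves (ii).

For (i), let $\boldsymbol g$ be the vector of the coefficients of $h$ in the $n$ series, and put $G=\boldsymbol g\cdot\bfe/|\bfe|^2$. The value of $G$ is known exactly, and $\X-Gh\bfe$ is independent of $G$. Independently of each other and of the series, let $V$ be uniform on $[0,1]$ and let $|\bfe|R$ be the length of a standard normal vector in $\R^3$. Then $R(2V-1)$ has the law of $G$, so
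\[
\X'=\X+\big(R(2V-1)-G\big)h\bfe
\]
has the law of $\X$.

Put $\Gamma(v)=M(R(2v-1)-G)$. This is a supremum of affine functions with slopes in $[0,CR]$, and $\Gamma(V)$ has the law of $M$. If $t^*$ maximizes $\Phi(\X')+m$, then $\Gamma'(V)\ge2Rh(t^*)$. The lower bounds on $h$ and Lemma \ref{Larg} give $\PP(\Gamma'(V)\le y)\le Cy^c$. So Lemma \ref{Lexact} applies. By \eqref{cost}, the cost after the preparation is at most $CK(\Theta+\Lambda+R+|G|+K)^\gamma$, which is light. \qed

\subsection{Proof of Theorem \ref{T2}}\label{sec32}

We use the notation \eqref{grid} and put $M=\sup_{[0,T]^d}X_{r:n}$. Let $\omega(x)=\exp(-2u(x-u)^-)$. For $x<u$ we have $\varphi(x)\omega(x)=\varphi(2u-x)$, so $\E\,\omega(X(0))=2\Psi(u)$. Therefore
\[
\Sigma=\sum_{s\in\G}\ \sum_{I\subset\{1,\ldots,n\},\,|I|=r}\ \prod_{i\in I}\omega(X_i(s))
\]
has mean $b(u)$. Let $\PP^*$ be the law with density $\Sigma/b(u)$ with respect to that of $\X$, and put $R_u=\mathbb I\{M>u\}/\Sigma$. Then
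\begin{equation}\label{IS}
p_{r,T}(u)=b(u)\,\E^*R_u .
\end{equation}

\begin{lemma}\label{Lmom}
We have $\inf_{u\ge1}\E^*R_u>0$, and $\sup_{u\ge1}\E^*R_u^k<\infty$ for every $k\ge1$.
\end{lemma}

\noindent\textbf{Proof}. For $|t|\le T\sqrt d$,
\[
\PP(X(0)>u,X(t)>u)\le\PP(X(0)+X(t)>2u)\le\Psi(u)e^{-u^2(1-\rho(t))/4}\le\Psi(u)e^{-c|t/q|^\alpha}.
\]
So the number of $s\in\G$ with $\min_{i\le r}X_i(s)>u$ has mean $|\G|\Psi(u)^r$ and second moment at most $C|\G|\Psi(u)^r$. The Cauchy--Schwarz inequality gives $p_{r,T}(u)\ge c\,b(u)$, which is the first claim.

If $M>u$, there are $s$ and $I$ such that each $X_i$, $i\in I$, exceeds $u$ somewhere in $s+[0,q]^d$. Bounding $\Sigma$ below by the corresponding term, and summing over $s$ and $I$, we get
\[
\E^*R_u^k=\frac{\E[\Sigma^{1-k};M>u]}{b(u)}\le\bigg(\frac{\E\big[\omega(X(0))^{1-k};\,\sup_{[0,q]^d}X>u\big]}{2\Psi(u)}\bigg)^r .
\]
The right side is bounded on bounded ranges of $u$. For large $u$ we have $\rho\ge0$ on $[0,q]^d$, and so
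\[
\sup_{[0,q]^d}X\le\max(X(0),0)+W/u,\qquad W=u\sup_{t\in[0,q]^d}\big(X(t)-\rho(t)X(0)\big).
\]
The variable $W$ is independent of $X(0)$, and $0\le W\le C\Lambda$ by Lemma \ref{Lpath}. The event $\{X(0)\ge0\}$ contributes at most
\[
\E\big[e^{2(k-1)W}\Psi(u-W/u)\big]\le2\Psi(u)\,\E e^{(2k-1)W}
\]
to the numerator. On $\{X(0)<0\}$ an exceedance requires $W>u^2$. This event contributes at most $\exp(C_ku^2-cu^4)=o(\Psi(u))$. \qed

\medskip
We now describe $\PP^*$. Choose $(S,I)$ uniformly among the index pairs in $\Sigma$. Draw independent variables $x_i$, with density $\varphi\omega/(2\Psi(u))$ for $i\in I$ and density $\varphi$ otherwise. For $i\in I$, the difference $x_i-u$ is the overshoot over $u$ of a normal variable conditioned to exceed $u$, with a random sign. With $\X$ generated independently by Lemma \ref{Lpath}, the fields
\[
X_i^*(S+t)=X_i(t)+\rho(t)\big(x_i-X_i(0)\big)
\]
have the law $\PP^*$. On the box $Q=\{t:S+qt\in[0,T]^d\}$ put
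\begin{equation}\label{w}
w_i(t)=u\big(X_i^*(S+qt)-u\big)=\xi_i-a_iv(t)+\theta Y_i(t),
\end{equation}
where
\[
\xi_i=u(x_i-u),\qquad a_i=\frac{x_i-X_i(0)}u,\qquad v(t)=u^2(1-\rho(qt)),\qquad \theta=uq^H\in[1,2).
\]
We have $v(t)\ge c|t|^\alpha$ on $Q$. Also $|\sqrt{v(t)}-\sqrt{v(s)}|\le\sqrt{v(t-s)}\le C|t-s|^H$, so $v$ satisfies \eqref{drift} uniformly in $u$. Since $\Psi(u+y/u)\le e^{-y}\Psi(u)$ for $y\ge0$, the variable
\[
\ell=\Lambda+\sum_{i\in I}|\xi_i|+\sum_{i\notin I}|x_i|
\]
is uniformly light.

\begin{lemma}\label{Lloc}
For all $u\ge1$ and $\ve>0$,
\begin{align}
&\max_{i\le n}w_i(t)\le-c|t|^\alpha\quad\text{for all }t\in Q\text{ with }|t|\ge(C\ell)^C,\label{far}\\
&\PP^*(u|M-u|<\ve)\le C\ve.\label{anti}
\end{align}
\end{lemma}

\noindent\textbf{Proof}. On $Q$ we have $|t|^\alpha\le Cu^2$. So if a point as in \eqref{far} exists, then $u$ exceeds a large multiple of $\ell$. For $i\in I$ this gives $a_i\ge1/2$, and by \eqref{mod}
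\[
w_i(t)\le\ell-c|t|^\alpha+C\ell|t|^H\ln|t| .
\]
For $i\notin I$ it gives $X_i^*\le C\ell\le u/2$ on $[0,T]^d$, hence $w_i(t)\le-u^2/2$. In both cases \eqref{far} follows.

For \eqref{anti}, condition on $(S,I)$ and add $2\ve/u$ to each $X_i^*$ on $[0,T]^d$. This shifts $x_i$ by $2\ve/u$. The density of $x_i$ is unimodal and at most $u$, so its law changes by at most $C\ve$ in total variation. It also shifts the independent field $X_i-\rho X_i(0)$ by $(2\ve/u)(1-\rho)$. By the lower bound on $f$, the Cameron--Martin space of $X$ contains a smooth compactly supported function equal to $1$ on $[-T,T]^d$. So the law of this field also changes by at most $C\ve$. Hence the laws of $M$ and $M+2\ve/u$ under $\PP^*$ differ by at most $C\ve$, which implies \eqref{anti}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}}. Let $U$ be an independent uniform variable on $[0,1]$. With $M$ and $\Sigma$ evaluated at $\X^*$, put
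\[
N_u=\mathbb I\{M>u\}\,\lfloor1/\Sigma+U\rfloor .
\]
Then $\E N_u=\E^*R_u$ and $N_u\le R_u+1$. The claims on the moments follow from \eqref{IS} and Lemma \ref{Lmom}. It remains to compute $N_u$.

Take $D=\lceil(C\ell)^C\rceil$ with $C$ large. By \eqref{far}, and because $w_{r:n}(0)\ge-\ell$, we have $u(M-u)=\sup_{Q_D}w_{r:n}$. On $Q_D$ we have $|w_i-\xi_i|\le CD^3$. Replacing each $\xi_i$ by $\max(\xi_i,-D^4)$ therefore leaves $w_{r:n}$ unchanged there: an altered coordinate stays below the $r$ coordinates in $I$. The $a_i$ can be approximated by Lemma \ref{Lpath}. So Lemma \ref{Lmax}, applied to $w_{r:n}/\theta$ with $m_1=1$, $m_2=v$ and $m_3=0$, computes $u(M-u)$ to within $\ve$ at cost $C(\Theta+\ell+\ln(1/\ve))^\gamma$.

Next,
\[
\Sigma=\sum_{j\in Q\cap\Z^d}\ \sum_{|I'|=r}\exp\Big(-2\sum_{i\in I'}w_i(j)^-\Big)\ge e^{-2\ell}.
\]
By \eqref{far}, the terms with $|j|\le C(\ell+\ln(1/\ve))^\gamma$ determine $1/\Sigma$ to within $\ve$. They are Lipschitz functions of the $w_i(j)$, so Lemma \ref{Lpath} computes $1/\Sigma$ at a cost of the same form.

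Run both computations with $\ve=2^{-k}$, $k=2,3,\ldots$, until the sign of $M-u$ and the integer part of $1/\Sigma+U$ are certain. By \eqref{anti} and the uniformity of $U$, the probability of going beyond $k$ is at most $C2^{-k}$. The total cost is therefore uniformly light. \qed

\subsection{Proof of Theorem \ref{T3}}

Apply Section \ref{sec32} with $d=1$ and $n=r$ to a Mat\'ern process scaled so that $1-\rho(t)\sim|t|^\alpha$. Let $u\to\infty$ along the values $2^{\kappa H}$. Then $q=u^{-2/\alpha}$, $\theta=1$ and $|\G|\sim Tu^{2/\alpha}$. By \eqref{asym} and \eqref{IS},
\[
\E^*R_u\to2^{-r}\A_{r,\alpha}.
\]
In \eqref{w}, each $\xi_i$ converges in law to a variable with density $e^{-|x|}/2$. Further, $a_i\to1$ in probability and $v(t)\to|t|^\alpha$ locally uniformly. The covariance of $Y_i$ converges to that of $\sqrt2B_i$, and \eqref{mod} gives tightness. So the processes \eqref{w} converge in law, locally uniformly, to the processes $w_i$ of the theorem. The end points of $Q$ tend to $\pm\infty$ in probability.

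The limit processes satisfy \eqref{far} with $Q=\R$ and $\ell=\Lambda+\sum_i|\xi_i|$, by Lemma \ref{Lpath} under Condition F. Shifting all the $\xi_i$ by $2\ve$, as in Lemma \ref{Lloc}, gives
\begin{equation}\label{anti2}
\PP\Big(\big|\sup_{t\in J}\min_{i\le r}w_i(t)\big|<\ve\Big)\le C\ve
\end{equation}
for every interval $J$. By \eqref{far} we may restrict the supremum and the sum in $R_u$ to a large compact interval, with an error that is small in probability uniformly in $u$. By \eqref{anti2} the indicator is then almost surely continuous at the limit. Hence $R_u$ converges in law to the ratio $R$ in \eqref{rep}. By Lemma \ref{Lmom} all moments converge as well. This proves \eqref{rep} and shows that $R$ has all moments.

Finally, put $N=\lfloor R+U\rfloor$ with an independent uniform $U$. It is computed as in the proof of Theorem \ref{T2}. We use Lemmas \ref{Lpath} and \ref{Lmax} under Condition F, with $\kappa=0$, $Q=\R$, $m_1=1$, $m_2(t)=|t|^\alpha$ and $m_3=0$, and we use \eqref{anti2} in place of \eqref{anti}. \qed

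\subsection{Proof of Theorem \ref{T4}}

For $r=2$ and $\alpha=1$, the process $w=(w_1,w_2)$ is, in each time direction, a diffusion with generator $\Delta-\partial_1-\partial_2$. Its semigroup $P_t$ is symmetric with respect to $\mu(dx)=e^{-x_1-x_2}dx$. Let $s(x)$ be the probability that this diffusion, started at $x$, never visits the quadrant $(0,\infty)^2$. The complement of the quadrant is a wedge of angle $3\pi/2$. In it we use the coordinates $z=|x|/\sqrt2$ and the angle $\vartheta\in[0,3\pi/2]$ measured from one side. We write $I_\beta$ for the modified Bessel function.

\begin{lemma}\label{Lwedge}
For $x$ in the wedge,
\begin{equation}\label{surv}
s(x)=\frac83\,e^{(x_1+x_2)/2}\sum_{k\ge1}\sin\frac{k\pi}2\,\sin\frac{2k\vartheta}3\,I_{2k/3}(z).
\end{equation}
\end{lemma}

\noindent\textbf{Proof}. By the classical formula \cite{CJ}, the Dirichlet heat kernel of $\Delta$ in this wedge, divided by the free heat kernel, equals
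\[
\frac83\,e^{-x\cdot y/(2t)}\sum_{k\ge1}\sin\frac{2k\vartheta}3\,\sin\frac{2k\vartheta'}3\,I_{2k/3}\Big(\frac{|x||y|}{2t}\Big),
\]
where $\vartheta'$ is the angle of $y$. This is the probability that a bridge from $x$ to $y$ of duration $t$ stays in the wedge, and a constant drift does not change the bridge. Put $y=w(t)$ and let $t\to\infty$. Almost surely $y/t\to(-1,-1)$ and $\vartheta'\to3\pi/4$. Bounded convergence gives \eqref{surv}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T4}}. Let $\nu$ be the $\sigma$-finite law of the two-sided process $w$ when $w(0)$ is distributed according to $\mu$. By the symmetry of $P_t$, the measure $\nu$ is invariant under time shifts. Let $\tau$ be the supremum of the times spent in the quadrant, and put $\Omega_j=\exp(-2w_1(j)^--2w_2(j)^-)$. Since $e^{-|x|}=e^{-x}e^{-2x^-}$, formula \eqref{rep} reads
\[
\A_{2,1}=\sum_{k\in\Z}\int\mathbb I\{k<\tau\le k+1\}\frac{\Omega_0}{\sum_j\Omega_j}\,d\nu .
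\]
Shift time by $k$ in the $k$th term and sum. This gives
\begin{equation}\label{last}
\A_{2,1}=\nu(0<\tau\le1)=\int(P_1s-s)\,d\mu .
\end{equation}

The function $s$ is continuous, vanishes on the closed quadrant, and is annihilated by the generator in the wedge. By \eqref{surv}, its gradient is $O(|x|^{-1/3})$ at the vertex and grows at most exponentially. Let $\sigma\ge0$ be the measure on the two sides whose density is $e^{-x_1-x_2}$ times the normal derivative of $s$ into the wedge. Let $p_t$ be the symmetric density of $P_t$ with respect to $\mu$. Green's formula gives $\partial_tP_ts(x)=\int p_t(x,y)\,\sigma(dy)$. Integrating over $t\in(0,1)$ and then against $\mu(dx)$, we see from \eqref{last} that $\A_{2,1}$ is the total mass of $\sigma$.

The two sides contribute equally, and on them $x_1+x_2=\sqrt2z$. So \eqref{surv} gives $\A_{2,1}=2\mathcal L(1/\sqrt2)$, where
\[
\mathcal L(p)=\int_0^\infty e^{-pz}\,\frac8{3z}\sum_{k\ge1}\frac{2k}3\sin\frac{k\pi}2\,I_{2k/3}(z)\,dz
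\]
is the Laplace transform of a nonnegative function. For $a,\beta>0$ we have the classical integral $\int_0^\infty e^{-z\cosh a}\beta I_\beta(z)\,dz/z=e^{-\beta a}$. Hence
\[
\mathcal L(\cosh a)=\frac83\sum_{j\ge0}(-1)^je^{-2(2j+1)a/3}=\frac4{3\cosh(2a/3)} .
\]
The right side is even in $a$. As a function of $p=\cosh a$ it therefore continues analytically through $p=1$, and equals $4/(3\cos(2b/3))$ at $p=\cos b$ for $0\le b<3\pi/4$. The Laplace transform of a nonnegative function is singular at its abscissa of convergence, so the integral converges and has this value on that range. Taking $b=\pi/4$ gives
\[
\A_{2,1}=\frac8{3\cos(\pi/6)}=\frac{16}{3\sqrt3},
\]
as claimed. \qed

\section{Appendix}

The following bound was used in Lemma \ref{Lnear}. What matters there is that it does not depend on the means.

\begin{lemma}\label{Lapp}
Let $V_1,\ldots,V_N$ be independent normal variables with unit variance and arbitrary means. Put $\delta=1/(1+\sqrt{2\ln N})$, and let $K$ be the number of $j$ with $V_j\ge\max_iV_i-\delta$. Then $\PP(K>11y)\le2e^{-y}$ for all $y\ge1$.
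\end{lemma}

\noindent\textbf{Proof}. We may assume $y<N$. Choose $x$ with $\sum_j\PP(V_j>x)=y$. By independence, $\PP(\max_jV_j\le x)\le e^{-y}$. If the maximum exceeds $x$, then $K\le K'$, where $K'$ is the number of $j$ with $V_j>x-\delta$.

Let $z_0=\sqrt{2\ln N}$. The hazard rate $\varphi/\Psi$ is at most $1+z_0$ on $(-\infty,z_0]$. So $\Psi(z-\delta)\le e\Psi(z)$ for $z\le z_0$, and $\Psi(z-\delta)\le e\Psi(z_0)\le e/N$ for $z>z_0$. It follows that $\E K'\le e(y+1)\le2ey$. Since $K'$ is a sum of independent indicators,
\[
\PP(K'>11y)\le\exp\big((e-1)\E K'-11y\big)\le e^{-y}.
\]
Adding the two bounds proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{ABL} Adler, R.J., Blanchet, J.H., Liu, J.: Efficient Monte Carlo for high excursions of Gaussian random fields. Ann. Appl. Probab. \textbf{22}, 1167--1214 (2012)

\bibitem{BJ} Bisewski, K., Jasnovidov, G.: On the speed of convergence of discrete Pickands constants to continuous ones. arXiv:2108.00756 (2021)

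\bibitem{BC} Blanchet, J., Chen, X.: Steady-state simulation of reflected Brownian motion and related stochastic networks. Ann. Appl. Probab. \textbf{25}, 3209--3250 (2015)

\bibitem{CHH} Calvin, J.M., Hefter, M., Herzwurm, A.: Adaptive approximation of the minimum of Brownian motion. J. Complexity \textbf{39}, 17--37 (2017)

\bibitem{CJ} Carslaw, H.S., Jaeger, J.C.: Conduction of Heat in Solids, 2nd edn. Clarendon Press, Oxford (1959)

\bibitem{CDN} Chen, Y., Dong, J., Ni, H.: $\ve$-strong simulation of fractional Brownian motion and related stochastic differential equations. Math. Oper. Res. \textbf{46}, 559--594 (2021)

\bibitem{DHJL} D\c{e}bicki, K., Hashorva, E., Ji, L., Ling, C.: Extremes of order statistics of stationary processes. TEST \textbf{24}, 229--248 (2015). arXiv:1403.7354

\bibitem{DHJT14} D\c{e}bicki, K., Hashorva, E., Ji, L., Tabi\'s, K.: On the probability of conjunctions of stationary Gaussian processes. Statist. Probab. Lett. \textbf{88}, 141--148 (2014)

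\bibitem{DHJT15} D\c{e}bicki, K., Hashorva, E., Ji, L., Tabi\'s, K.: Extremes of vector-valued Gaussian processes: exact asymptotics. Stochastic Process. Appl. \textbf{125}, 4039--4065 (2015)

\bibitem{Dev} Devroye, L.: Non-Uniform Random Variate Generation. Springer, New York (1986)

\bibitem{DY} Dieker, A.B., Yakir, B.: On asymptotic constants in the theory of extremes for Gaussian processes. Bernoulli \textbf{20}, 1600--1619 (2014)

\bibitem{GMU} Gonz\'alez C\'azares, J.I., Mijatovi\'c, A., Uribe Bravo, G.: Exact simulation of the extrema of stable processes. Adv. Appl. Probab. \textbf{51}, 967--993 (2019)

\bibitem{GVM} Grill, J.-B., Valko, M., Munos, R.: Optimistic optimization of a Brownian. In: Advances in Neural Information Processing Systems 31 (2018)

\bibitem{LL} Li, X., Liu, J.: Rare-event simulation and efficient discretization for the supremum of Gaussian random fields. Adv. Appl. Probab. \textbf{47}, 787--816 (2015)

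\bibitem{MST} Meyer, Y., Sellan, F., Taqqu, M.S.: Wavelets, generalized white noise and fractional integration: the synthesis of fractional Brownian motion. J. Fourier Anal. Appl. \textbf{5}, 465--494 (1999)

\bibitem{Pham} Pham, V.-H.: Conjunction probability of smooth centered Gaussian processes. arXiv:1909.07086 (2019)

\bibitem{RG} Rhee, C.-H., Glynn, P.W.: Unbiased estimation with square root convergence for SDE models. Oper. Res. \textbf{63}, 1026--1043 (2015)

\bibitem{WW} Walter, B., Wiese, K.J.: Sampling first-passage times of fractional Brownian motion using adaptive bisections. Phys. Rev. E \textbf{101}, 043312 (2020)

\bibitem{WF} Worsley, K.J., Friston, K.J.: A test for a conjunction. Statist. Probab. Lett. \textbf{47}, 135--140 (2000)

\end{thebibliography}
\end{document}
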